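\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[A two-term second-order Poincar\'e inequality]{A two-term second-order Poincar\'e inequality\\ for Rademacher functionals with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kolmogorov distance between a standardized functional of independent Rademacher variables and a Gaussian random variable is bounded by an absolute constant times the sum of two terms. One couples the first and the second discrete gradient. The other is a fourth-moment or, if smaller, a truncated third-moment sum of first gradients. This removes three of the five terms, and all domain conditions, from the inequality of Eichelsbacher, Redno\ss, Th\"ale and Zheng. Neither remaining term can be dropped. A two-term bound for general Poisson functionals is deduced, as is the exact rate of normal approximation for degree counts in sparse Erd\H{o}s--R\'enyi graphs.
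\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and applications}

A second-order Poincar\'e inequality estimates the distance of a functional to the normal law through its first two derivatives. Such inequalities were found for Gaussian input in \cite{Ch09,NPR09}, where a single term coupling the two derivatives suffices, see also \cite{Vid}. For Poisson input \cite{LPS,Tr,TY} and Rademacher input \cite{NPR10,KRT,Zh} the known bounds are longer, especially in Kolmogorov distance. Krokowski, Reichenbachs and Th\"ale \cite{KRT} needed seven terms for Rademacher functionals. Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite{ERTZ} reduced them to five, $\sqrt{B_1},\ldots,\sqrt{B_5}$, and theirs is the bound used in current applications such as \cite{DJRT,SZ}.

Let $N$ be a standard Gaussian random variable, and let $d_K$ and $d_W$ be the Kolmogorov and Wasserstein distances. Our main result, Theorem \ref{thm:main}, says that every Rademacher functional $F$ with mean zero and variance one satisfies
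\begin{equation}\label{intro}
d_K(F,N)+d_W(F,N)\le C\Big(\sqrt{B_1}+\min\big\{B_0,\sqrt{B_3}\big\}\Big)
\end{equation}
with an absolute constant $C$. Here $B_1$ is the analogue of the Gaussian term and $B_3$ is a sum of fourth moments of first gradients, both exactly as in \cite{ERTZ}, while $B_0$ is a sum of truncated third moments. Thus $B_2$, $B_4$ and $B_5$ are superfluous. We first describe two applications.

\subsection{Application to Poisson functionals}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\lambda$ on a measurable space $\mathbb X$. For $F=f(\eta)$ put $\sD_xF=f(\eta+\delta_x)-f(\eta)$, and write $\|\cdot\|_r$ for the norm of $L^r(\PP)$.

\begin{theorem}\label{thm:poisson}
Let $F=f(\eta)$ have mean zero and variance one, and define
\begin{gather*}
\gamma_1^2:=\int\Big(\int\|\sD_xF\|_4\,\|\sD_y\sD_xF\|_4\,\lambda(dx)\Big)^2\lambda(dy),\\
\gamma_L:=\int\E\big[(\sD_xF)^2\min\{1,|\sD_xF|\}\big]\lambda(dx),\qquad
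\gamma_4^2:=\int\E\big[(\sD_xF)^4\big]\lambda(dx).
\end{gather*}
Then $d_K(F,N)+d_W(F,N)\le C(\gamma_1+\min\{\gamma_L,\gamma_4\})$ with an absolute constant $C$.
\end{theorem}

The Kolmogorov bound of Last, Peccati and Schulte \cite{LPS} has six terms. Its recent sharpening by Trauthwein and Yukich \cite[Theorem 2.1]{TY} has five, namely multiples of $\gamma_1$ and $\gamma_4$ and three more integrals involving second differences. Theorem \ref{thm:poisson} removes those three. (We do not treat the refinement for marked processes given in \cite{TY}.) A differently truncated third moment appears in the Wasserstein bound of \cite{BPT}, and bounds under low moment assumptions are developed in \cite{Tr}.

\subsection{Application to the Erd\H{o}s--R\'enyi random graph}

Let $S_d$ be the number of vertices of degree $d$ in $\mathbf G(n,p)$, where $p$ may depend on $n$, and let $F_d=(S_d-\E S_d)/\sqrt{\var S_d}$.

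\begin{theorem}\label{thm:degrees}
Fix $d\ge1$. If $np=\cO(1)$ and $n^{d+1}p^d\to\infty$, then
\[
d_K(F_d,N)\asymp(n^{d+1}p^d)^{-1/2}.
\]
\end{theorem}

For $np\asymp1$ this rate is due to Goldstein \cite{Go}. For $np\to0$, the bound in \cite[Theorem 1.3]{ERTZ} is larger by the factor $(np)^{-(d-1)/2}$, and for $d\ge2$ it does not tend to zero throughout the above range. The gain here comes from taking into account how rarely the gradients are non-zero. The role of \eqref{intro} is to leave only two sums to estimate.

\medskip

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:abstract} contains an abstract normal approximation bound, from which \eqref{intro} is derived in Section \ref{sec:main}. Theorems \ref{thm:poisson} and \ref{thm:degrees} are proved in Sections \ref{sec:poisson} and \ref{sec:degrees}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We put $d_K(F,N)=\sup_z|\PP(F\le z)-\Phi(z)|$, where $\Phi$ is the distribution function of $N$, and $d_W(F,G)=\sup_h|\E h(F)-\E h(G)|$, where $h$ runs over the $1$-Lipschitz functions. Both $a\lesssim b$ and $a=\cO(b)$ mean $|a|\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constants are absolute, except in Theorem \ref{thm:degrees} and its proof, where they depend on $d$ and $\sup np$. We use the convention $0\cdot\infty=0$.

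\subsection{Discrete Malliavin formalism}

Let $\mathbf X=(X_k)$ be a finite or infinite sequence of independent random variables with $\PP(X_k=1)=p_k\in(0,1)$ and $\PP(X_k=-1)=q_k=1-p_k$. For a functional $G$ of $\mathbf X$, let $G_k^\pm$ be its value when $X_k$ is set to $\pm1$, and $G^{(k)}$ its value when $X_k$ is replaced by $-X_k$. Put
\[
w_k=p_kq_k,\qquad \zeta_k=\1_{\{X_k=1\}}-p_k,\qquad \Delta_kG=G_k^+-G_k^-,\qquad D_kG=\sqrt{w_k}\,\Delta_kG .
\]
Thus $D_k$ is the usual discrete gradient. We have $\Delta_k\Delta_k=0$ and
\begin{equation}\label{product}
\Delta_k(GH)=G\,\Delta_kH+H^{(k)}\Delta_kG .
\end{equation}
For a random sequence $v=(v_k)$ we use the norms $[v]_r=(\sum_kw_k\E|v_k|^r)^{1/r}$. Products of sequences are taken termwise.

Now let $\mathbf X=(X_1,\ldots,X_n)$ be finite and write $\E_k=\E[\,\cdot\mid X_1,\ldots,X_{k-1}]$. Then $\Delta_\ell\E_k=\E_k\Delta_\ell$ for $\ell<k$ and $\Delta_\ell\E_k=0$ for $\ell\ge k$. A sequence $v$ is \emph{predictable} if $v_k=\E_kv_k$ for all $k$, and in that case we put $I(v)=\sum_kv_k\zeta_k$. The Clark--Ocone formula (see \cite{Pr}) reads
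\begin{equation}\label{CO}
G=\E_jG+\sum_{k\ge j}\zeta_k\,\E_k\Delta_kG .
\end{equation}
If $v$ is predictable and $v_k=0$ for $k<j$, orthogonality of martingale increments gives
\begin{equation}\label{dual}
\E_j[I(v)G]=\sum_kw_k\E_j[v_k\Delta_kG],\qquad \E_j[I(v)^2]=\sum_kw_k\E_j[v_k^2].
\end{equation}
The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_kd_k|^r\le2\sum_k\E|d_k|^r$ for martingale differences $d_k$ and $1\le r\le2$. Since $\E|\zeta_k|^r\le2w_k$, it yields
\begin{equation}\label{vBE}
\E|I(v)|^r\le4[v]_r^r,\qquad 1\le r\le2 .
\end{equation}

\section{Normal approximation bounds for Rademacher functionals}\label{sec:abstract}

The bounds in \cite{KRT,ERTZ} integrate by parts with the inverse Ornstein--Uhlenbeck operator. We use \eqref{CO} instead, as was done in Stein's method by Privault and Torrisi \cite{PT} and D\"obler \cite{Do}. For a functional $F$ of $X_1,\ldots,X_n$, put
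\[
a_k=\Delta_kF,\qquad b_{k\ell}=\Delta_\ell\Delta_kF,\qquad U_\ell=\sum_kw_k\,(\E_k|a_k|)\,|b_{k\ell}| .
\]

\begin{theorem}\label{thm:abstract}
Let $F$ be a functional of $X_1,\ldots,X_n$ with mean zero and variance one. If $\delta>0$ satisfies
\begin{equation}\label{hyp}
[U]_2\le\delta\qquad\text{and}\qquad\sum_kw_k\E\big[a_k^2\min\{1,|a_k|,a_k^2/\delta\}\big]\le\delta,
\end{equation}
then $d_K(F,N)+d_W(F,N)\lesssim\delta$.
\end{theorem}

\begin{remark}
The proof splits the variables into two consecutive blocks. The second block is used to show that, conditionally on the first and outside a rare event, $F$ puts little mass on short intervals. This allows us to replace the contribution of the first block by an independent Gaussian variable. The test function is then smooth, and a Wasserstein bound completes the argument. Deriving anti-concentration from a Stein identity is the idea of the concentration inequality approach, see \cite[Chapter 3]{CGS}. Here it is applied to a martingale from which the coordinates with large jumps have been removed.
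\end{remark}

The rest of the section proves Theorem \ref{thm:abstract}. As $d_K+d_W\le3$, we may assume that $\delta$ is below any given absolute constant.

\subsection{Moment and concentration estimates}

Write $V_k=\E_k[a_k^2]=V_k'+V_k''+V_k'''$, where the three parts come from the events $\{|a_k|\le\delta\}$, $\{\delta<|a_k|\le1\}$ and $\{|a_k|>1\}$. Let $\check a_k=|a_k|\1_{\{\delta<|a_k|\le1\}}$. By \eqref{hyp} and Jensen's inequality,
\begin{equation}\label{V}
[V']_2\le\delta,\qquad [V'']_{3/2}^{3/2}\le[\check a]_3^3\le\delta,\qquad [V''']_1\le\delta,\qquad [V'']_1=[\check a]_2^2\le1 .
\end{equation}
Moreover,
\begin{equation}\label{first}
\E_k|a_k|\le\delta+\E_k\check a_k+V_k''' .
\end{equation}
Let $u_k$ be the point of $[-1,1]$ nearest to $\E_ka_k$. Jensen's inequality gives
\begin{equation}\label{clip}
|\E_ka_k-u_k|\le V_k''',\qquad 0\le(\E_ka_k)^2-u_k^2\le V_k''' .
\end{equation}
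Since $\sum_kw_k\E[(\E_ka_k)^2]=1$, we get $1-\delta\le[u]_2^2\le1$. Treating the cases $|u_k|\le2\delta$ and $|u_k|>2\delta$ separately, we see from \eqref{first} that $|u_k|^3\lesssim\delta u_k^2+\E_k[\check a_k^3]+V_k'''$. The predictable sequence $c_k=|u_k|+\E_k\check a_k\le2\min\{1,\E_k|a_k|\}$ therefore satisfies
\begin{equation}\label{c}
[c]_2\le2,\qquad[c]_3^3\lesssim\delta,\qquad
[cV]_1\le[c]_2[V']_2+[c]_3[V'']_{3/2}+2[V''']_1\lesssim\delta .
\end{equation}

The first lemma replaces functions of $a_k$ by their predictable projections.

\begin{lemma}\label{lem:dec}
Let $v$ be predictable with $|v_k|\le2\E_k|a_k|$, and let the functionals $\alpha_k$ satisfy $\E_\ell|\Delta_\ell\alpha_k|\le4\E_\ell|b_{k\ell}|$ for $\ell\ge k$. Put $\mathcal D=\sum_kw_kv_k(\alpha_k-\E_k\alpha_k)$. If $v_k=0$ for $k<j$, then $\E_j[\mathcal D^2]\le64\sum_\ell w_\ell\E_j[U_\ell^2]$. In particular, $\|\mathcal D\|_2\le8\delta$.
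\end{lemma}

\begin{proof}
By \eqref{CO}, $\mathcal D=I(r)$ with $r_\ell=\sum_{k\le\ell}w_kv_k\E_\ell\Delta_\ell\alpha_k$. For $k\le\ell$ the factor $\E_k|a_k|$ can be moved inside $\E_\ell$, so $|r_\ell|\le8\E_\ell U_\ell$. Also $r_\ell=0$ for $\ell<j$. Now apply \eqref{dual} and Jensen's inequality.
\end{proof}

The hypothesis on $\alpha_k$ holds whenever $\alpha_k$ is a $4$-Lipschitz function of $a_k$. Next, put
\[
\widetilde U_\ell=\sum_{k>\ell}w_k|u_k|\,\E_k|b_{k\ell}|,\qquad \widetilde V_\ell=\sum_{k>\ell}w_k(\E_kb_{k\ell})^2 .
\]
Then
\begin{equation}\label{tilde}
[\widetilde U]_2\le2\delta,\qquad \E_\ell\widetilde V_\ell\le V_\ell .
\end{equation}
For the first bound, let $\xi_k=w_k|u_k||b_{k\ell}|$. The partial sums $\Sigma_k=\sum_{\ell<i\le k}\E_i\xi_i$ are predictable, so $\E[\widetilde U_\ell^2]\le2\sum_{k>\ell}\E[\Sigma_k\xi_k]\le2\E[\widetilde U_\ell U_\ell]$, whence $\|\widetilde U_\ell\|_2\le2\|U_\ell\|_2$. For the second, \eqref{CO} applied to $a_\ell$ shows that $\E_\ell\widetilde V_\ell=V_\ell-(\E_\ell a_\ell)^2$. This identity is the reason why no term purely quadratic in the second gradient is needed.

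\begin{lemma}\label{lem:bracket}
Let $J\subset\{1,\ldots,n\}$, let $\psi\ge0$ be $L$-Lipschitz with $L\le2\delta^{-1/2}$, and put
\[
\theta_k=\big(|u_k|-\E_k\psi(a_k)\big)_+,\qquad\Theta=\sum_{k\in J}w_k\theta_k^2 .
\]
\begin{itemize}
\item[(i)] $|\Delta_\ell\Theta|\le3(1+L)\widetilde U_\ell+4\widetilde V_\ell$ for every $\ell$.
\item[(ii)] $\E(|\Theta-\E\Theta|-\frac1{20})_+\lesssim\delta$.
\item[(iii)] If $\psi=0$, then $\|\Theta-\E\Theta-I(r)\|_1\lesssim\delta$ for a predictable $r$ with $|r_\ell|\le4V_\ell''$ and $r_\ell=0$ for $\ell>\max J$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\le\ell$ we have $\Delta_\ell\theta_k=0$. For $k>\ell$,
\[
0\le\theta_k\le|u_k|,\qquad 0\le\theta_k^{(\ell)}\le|u_k|+|\E_kb_{k\ell}|,\qquad|\Delta_\ell\theta_k|\le(1+L)\E_k|b_{k\ell}| .
\]
Hence $|\Delta_\ell(\theta_k^2)|$ is at most $3(1+L)|u_k|\E_k|b_{k\ell}|$ if $|\E_kb_{k\ell}|\le|u_k|$, and at most $4(\E_kb_{k\ell})^2$ otherwise. This proves (i).

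By (i) and \eqref{tilde} we can split $\E_\ell\Delta_\ell\Theta=r'_\ell+r''_\ell+r'''_\ell$ into predictable parts of equal sign with
\[
|r_\ell'|\le3(1+L)\E_\ell\widetilde U_\ell+4V'_\ell,\qquad|r''_\ell|\le4V''_\ell,\qquad|r'''_\ell|\le4V'''_\ell .
\]
Then $\Theta-\E\Theta=I(r')+I(r'')+I(r''')$, and \eqref{vBE} and \eqref{V} give
\[
\E[I(r')^2]\lesssim(1+L)^2\delta^2,\qquad\E|I(r'')|^{3/2}\lesssim\delta,\qquad\E|I(r''')|\lesssim\delta .
\]
Now (ii) follows from $(|x+y+z|-\frac1{20})_+\lesssim x^2+|y|^{3/2}+|z|$, and (iii) follows with $L=0$ and $r=r''$.
\end{proof}

In particular, $Q=\sum_kw_ku_k^2$ satisfies
\begin{equation}\label{Q}
\E(Q-2)_+\lesssim\delta,\qquad\text{and so}\qquad\E[Q\1_A]\lesssim\PP(A)+\delta\quad\text{for every event }A .
\end{equation}
Since $w_k\E[u_k^2]\le[u]_3^2\lesssim\delta^{2/3}$ for each $k$, we can fix $m$ such that
\[
\sigma^2:=\sum_{k\le m}w_k\E[u_k^2]\in[\tfrac14,\tfrac13].
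\]
Let $\mathcal F=\sigma\{X_1,\ldots,X_m\}$, $\E'=\E[\,\cdot\mid\mathcal F]$, $M=\E'F$ and $R=F-M$.

\begin{lemma}\label{lem:wass}
We have $d_W(F,N)\lesssim\delta$ and $d_W(R,\sqrt{1-\sigma^2}\,N)\lesssim\delta$.
\end{lemma}

\begin{proof}
We prove the second bound. The same argument with $m=0$, $\sigma=0$ and $R=F$ gives the first. By Stein's method \cite[Lemma 2.4]{CGS}, it suffices to show that $\E[Rf(R)]=(1-\sigma^2)\E f'(R)+\cO(\delta)$ whenever $f$, $f'$ and $f''$ are $\cO(1)$. For $k>m$ we have $\Delta_kf(R)=f'(R)a_k+\cO(a_k^2)$. Hence \eqref{dual}, \eqref{clip}, \eqref{c} and Lemma \ref{lem:dec} give
\[
\E[Rf(R)]=\E\Big[f'(R)\sum_{k>m}w_ku_ka_k\Big]+\cO(\delta)=\E\Big[f'(R)\sum_{k>m}w_ku_k^2\Big]+\cO(\delta).
\]
By Lemma \ref{lem:bracket}(iii), this equals $(1-\sigma^2)\E f'(R)+\E[f'(R)I(r)]+\cO(\delta)$ with $|r_k|\le4V_k''$. For all $k$ we have $\E_k|\Delta_kR|\le2\E_k|a_k|$ and $V_k''\le1$. So by \eqref{dual}, \eqref{first}, \eqref{V} and \eqref{c},
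\[
|\E[f'(R)I(r)]|\lesssim\sum_kw_k\E\big[V_k''(\delta+c_k+V_k''')\big]\lesssim\delta .\qedhere
\]
\end{proof}

\subsection{Conditional anti-concentration}

From now on, $\theta_k$ and $\Theta$ are those of Lemma \ref{lem:bracket} for
\[
J=\{m+1,\ldots,n\},\qquad\psi(x)=\min\{x^2/\rho,\ |x|/\sqrt\rho\},\qquad\rho=C_0\delta .
\]
We have $\E\Theta\ge\frac23-\delta-2[uV]_1/\rho$. By \eqref{c}, we can fix the absolute constant $C_0\ge1$ so that $\E\Theta\ge\frac25$. Put
\[
Z=\min\{1,(10\Theta-1)_+\},\qquad\e=300\rho,\qquad\T=\{2^i\e:\ i=0,1,\ldots\}\cap(0,2).
\]
We take $\delta$ so small that $\e\le1$ and $36|\T|\sqrt\rho\le\frac14$. The next lemma shows that inserting the cutoff $Z$ costs only $\cO(\delta)$.

\begin{lemma}\label{lem:cut}
We have $\PP(Z\ne1)+[u\,\Delta Z]_1+[V''\Delta Z]_1\lesssim\delta$.
\end{lemma}

\begin{proof}
The event $A=\{\Theta<\frac3{10}\}$ contains $\{Z\ne1\}$, and $\PP(A)\lesssim\delta$ by Lemma \ref{lem:bracket}(ii). Let $y_k=\delta^{-1/2}\widetilde U_k$, so that $[y]_2^2\le4\delta$. By Lemma \ref{lem:bracket}(i), $|\Delta_kZ|\lesssim\min\{1,y_k+\widetilde V_k\}$. Outside $A$ we have $\Delta_kZ=0$ unless $|\Delta_k\Theta|>\frac1{10}$, which forces $y_k\gtrsim1$ or $\widetilde V_k\gtrsim1$. Therefore
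\[
|\Delta_kZ|\lesssim\widetilde V_k+y_k\1_A+\min\{1,y_k^2\}.
\]
Using \eqref{tilde}, H\"older's inequality, \eqref{c} and \eqref{Q}, we obtain
\[
[u\,\Delta Z]_1\lesssim[uV]_1+[y]_2\,\E[Q\1_A]^{1/2}+[u]_3[y]_2^{4/3}\lesssim\delta .
\]
Finally, $z_k=\E_k|\Delta_kZ|\lesssim\min\{1,\E_ky_k+V_k\}$ satisfies $z_k^3\lesssim\E_k[y_k^2]+(V_k')^2+(V_k'')^{3/2}+V_k'''$. Hence $[z]_3^3\lesssim\delta$ and $[V''\Delta Z]_1\le[V'']_{3/2}[z]_3\lesssim\delta$.
\end{proof}

\begin{lemma}\label{lem:anti}
There is an $\mathcal F$-measurable $Y\ge0$ with $\E Y\lesssim\delta$ such that
\[
\E'\big[Z\1_{\{|F-y|\le\e\}}\big]\lesssim\e(1+Y)\qquad\text{for all }y\in\R .
\]
\end{lemma}

\begin{proof}
Let $v_k=\theta_k\operatorname{sgn}(u_k)\1_{\{k>m\}}$ and $T=\sum_kw_kv_k\E_ka_k$. For $k>m$ we have $v_k\E_ka_k\ge\theta_k|u_k|=\theta_k(\theta_k+\E_k\psi(a_k))$. Hence
\begin{equation}\label{T}
T\ge\Theta+\sum_kw_k|v_k|\,\E_k\psi(a_k),\qquad Z\le10ZT .
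\end{equation}
Put $\mu=\sup_y\E'[ZT\1_{\{|F-y|\le\e\}}]$, which is finite, and $\mathcal B=\sum_\ell w_\ell\E'[U_\ell^2]$. Define
\[
Y=\frac{\mathcal B}{\e}+\E'\Big[(Q-2)_++\sum_kw_k|u_k|\big(a_k^2+|\Delta_kZ|\big)\Big].
\]
Then $\E Y\lesssim\delta$ by \eqref{hyp}, \eqref{Q}, \eqref{c} and Lemma \ref{lem:cut}.

Fix $y$ and define $f$ by $f(y)=0$ and $f'(x)=\min\{1,(2-|x-y|/\e)_+\}$. Then $|f|\le\frac32\e$. Apply \eqref{dual} and \eqref{product} to $\E'[I(v)Zf(F)]$. Since $\E'|I(v)|\le(\E'Q)^{1/2}\lesssim1+Y$, we get
\begin{equation}\label{ibp}
\E'\Big[Z\sum_kw_kv_k\Delta_kf(F)\Big]\lesssim\e(1+Y).
\end{equation}
Let $\phi_t(x)=\min\{|x|,x^2/t\}$ and $A_t=\{|F-y|\le3t\}$. We claim that
\begin{equation}\label{taylor}
|\Delta_kf(F)-f'(F)a_k|\le3\e a_k^2+12\sum_{t\in\T}\frac\e t\,\phi_t(a_k)\1_{A_t}.
\end{equation}
If $|a_k|\le\e$, the left side is at most $\e^{-1}a_k^2\1_{A_\e}$. Otherwise it is at most $|a_k|\1_{A_\e}+3\e\1_{\{|F-y|\le3|a_k|\}}$. For $|a_k|>1$ the last term is at most $3\e a_k^2$. For $\e<|a_k|\le1$, choose $t\in\T$ with $t/2<|a_k|\le t$ and note that $\phi_t(a_k)\ge t/4$. This proves \eqref{taylor}.

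Covering $[y-3t,y+3t]$ by intervals of length $2\e$ gives $\E'[ZT\1_{A_t}]\le3t\mu/\e$ for $t\in\T$. Also, $\phi_t$ is $2$-Lipschitz and $\phi_t\le(\rho/t+\sqrt\rho)\psi$. So Lemma \ref{lem:dec}, \eqref{T} and the Cauchy--Schwarz inequality yield
\begin{align*}
\E'\Big[Z\1_{A_t}\sum_kw_k|v_k|\phi_t(a_k)\Big]&\le\Big(\frac\rho t+\sqrt\rho\Big)\frac{3t\mu}\e+C\sqrt{t\mu\mathcal B/\e},\\
\E'\Big[Zf'(F)\sum_kw_kv_ka_k\Big]&\ge\E'\big[ZT\1_{\{|F-y|\le\e\}}\big]-C\sqrt{\mu\mathcal B}.
\end{align*}
Combining these with \eqref{ibp} and \eqref{taylor}, and taking the supremum over $y$, we find
\[
\mu\le36\Big(\frac{2\rho}\e+|\T|\sqrt\rho\Big)\mu+C\sqrt{\mu\mathcal B}+C\e(1+Y).
\]
The coefficient of $\mu$ on the right is at most $\frac12$, and $\mathcal B\le\e Y$. Thus $\mu\lesssim\e(1+Y)$, and \eqref{T} completes the proof.
\end{proof}

Let $K_t(d)=t/(t+|d|)^2$, so that $\int_\R K_t=2$. For $t\ge\e$, this function varies by a bounded factor on intervals of length $2\e$. Summing over such intervals, we deduce from Lemma \ref{lem:anti} that
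\begin{equation}\label{kernel}
\E'[ZK_t(F-z)]\lesssim1+Y\qquad\text{for all $z\in\R$ and all $\mathcal F$-measurable }t\ge\e .
\end{equation}

\subsection{Replacing the first block}

Fix $z\in\R$ and put
\[
h(x)=\frac1\e\int_0^\e\1_{\{x\le z+s\}}\,ds,\qquad\widetilde h(r)=\E h(\sigma N+r),\qquad\kappa(x)=\frac1{1+|x|}.
\]

\begin{lemma}\label{lem:stein}
There is $g\in C^1(\R^2)$ with $|g|+|\nabla g|\lesssim1$ and
\begin{equation}\label{stein}
\sigma^2\partial_1g(x,r)-xg(x,r)=h(x+r)-\widetilde h(r).
\end{equation}
Moreover, let $0\le\tau\le1$, and let $t\in\T$ satisfy $t/2<\max\{\tau,\e\}\le t$. If $P=(x,r)$, $d=x+r-z$ and $|P'-P|_\infty\le\tau$, then
\begin{equation}\label{modulus}
|\nabla g(P')-\nabla g(P)|\lesssim\tau\big(1+K_t(d)+K_{t+\kappa(x)}(d)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak m(x)=\Phi(x)/\Phi'(x)=\int_0^\infty e^{xs-s^2/2}\,ds$. The bounded solution of $\partial_xf-xf=\1_{\{x\le y\}}-\Phi(y)$ is the continuous function given by
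\[
f(x,y)=\mathfrak m(x)(1-\Phi(y))\quad(x\le y),\qquad f(x,y)=f(-x,-y)\quad(x\ge y).
\]
On $\{x<y,\ x\le1\}$ its derivatives of order at most two are bounded. For $1\le x<y$ and $i,j\le2$ we have $\mathfrak m^{(j)}(x)\lesssim x^je^{x^2/2}$ and $|(1-\Phi)^{(i)}(y)|\lesssim y^{i-1}e^{-y^2/2}$. A derivative of order $i+j$ is thus $\cO(y^{i+j-1}e^{-x(y-x)-(y-x)^2/2})$ there. By symmetry, it follows that off the diagonal
\[
|f|+|\nabla f|\lesssim1,\qquad|\nabla^2f(x,y)|\lesssim1+K_{\kappa(x)}(x-y).
\]
So $g_s(x,r)=\sigma^{-1}f(x/\sigma,(z+s-r)/\sigma)$ is bounded and Lipschitz, with absolute constants. Off the line $x+r=z+s$ it is smooth, and
\begin{equation}\label{hess}
|\nabla^2g_s(x,r)|\lesssim1+K_{\kappa(x)}(x+r-z-s).
\end{equation}
By dominated convergence, $g=\e^{-1}\int_0^\e g_s\,ds$ is $C^1$ and solves \eqref{stein}.

Suppose that $|d|\ge6t$. At every point $(x'',r'')$ of the segment $[P,P']$ and for every $s\in[0,\e]$, we have $|x''+r''-z-s|\ge|d|/2$ and $\kappa(x'')\asymp\kappa(x)$. Then \eqref{modulus} follows from \eqref{hess} and $K_{\kappa(x)}(d)\le4K_{t+\kappa(x)}(d)$.

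Suppose that $|d|<6t$. Then $K_t(d)\gtrsim1/t$, and it suffices to prove the bound $\cO(\tau/t)$. For $\tau>\e$ this holds since $\nabla g$ is bounded. For $\tau\le\e$ we have $t=\e$. The values of $s$ whose line meets $[P,P']$ form a set of measure at most $2\tau$, and they contribute $\cO(\tau/\e)$. For the other values we integrate \eqref{hess} along the segment and then over $s$. As $\int K_\kappa=2$, their contribution is also $\cO(\tau/\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
The Wasserstein bound is in Lemma \ref{lem:wass}. For the Kolmogorov bound it suffices to prove
\begin{equation}\label{swap}
\E h(F)-\E\widetilde h(R)=\cO(\delta).
\end{equation}
Indeed, $\widetilde h$ is $1$-Lipschitz, so Lemma \ref{lem:wass} then gives $\E h(F)=\E h(N)+\cO(\delta)$ uniformly in $z$. Since $\1_{(-\infty,z]}\le h\le\1_{(-\infty,z+\e]}$ and $\e\lesssim\delta$, this implies $d_K(F,N)\lesssim\delta$.

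\medskip\noindent\emph{Step 1: stopping.}
Let $e_k=w_k(c_kV_k+\E_k[\check a_k^3])$. Let $\iota_k$ be the indicator that $k\le m$ and $e_1+\dots+e_k\le1$; it is predictable. By \eqref{V} and \eqref{c}, the event $A=\{e_1+\dots+e_m>1\}$ has probability $\cO(\delta)$, and $\Lambda=\sum_k\iota_ke_k\le1$ satisfies
\begin{equation}\label{Lambda}
\E[(1+Y)\Lambda]\le\E\Lambda+\E Y\lesssim\delta .
\end{equation}
Let $Q_1=\sum_{k\le m}w_ku_k^2$, and let $r$ be given by Lemma \ref{lem:bracket}(iii) for $Q_1$. We claim that
\begin{equation}\label{stop}
\|M-I(\iota u)\|_1+\Big\|Q_1-\sum_kw_k\iota_ku_k\E_ka_k\Big\|_1+\|Q_1-\sigma^2-I(\iota r)\|_1\lesssim\delta .
\end{equation}
With $\1_{\{k\le m\}}$ in place of $\iota_k$, this follows from \eqref{clip}, \eqref{vBE} and the choice of $r$. Inserting $\iota_k$ changes the three variables only on $A$. By H\"older's inequality, the changes have $L^1$-norms of order at most $(\PP(A)\E[Q\1_A])^{1/2}$, $\E[Q\1_A]+\delta$ and $\PP(A)^{1/3}[r]_{3/2}$, respectively. All three are $\cO(\delta)$ by \eqref{Q} and \eqref{V}.

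\medskip\noindent\emph{Step 2: integration by parts.}
Let $W=(M,R)$. By \eqref{stein}, whose right side is bounded by $1$, and Lemma \ref{lem:cut},
\[
\E h(F)-\E\widetilde h(R)=\sigma^2\E[Z\partial_1g(W)]-\E[ZMg(W)]+\cO(\delta).
\]
For $k\le m$ we have $\Delta_kW=(\E'a_k,\,a_k-\E'a_k)$, so that $\E_k\Delta_kW=(\E_ka_k,0)$ and $|\Delta_kW|_\infty\le s_k:=|a_k|+|\E'a_k|$. Note that $\E_k[s_k^2]\le4V_k$. Since $\E_\ell|\Delta_\ell\E'a_k|\le\E_\ell|b_{k\ell}|$ for all $\ell$, Lemma \ref{lem:dec} applies to both components of $\Delta_kW$ and to $2$-Lipschitz functions of $s_k$. Define
\[
\omega(\tau)=\sup_{|P-W|_\infty\le\tau}|\nabla g(P)-\nabla g(W)|,\qquad
\mathcal R=\E\Big[Z\sum_kw_k\iota_k\big(|u_k|s_k+V_k''\big)\omega(s_k)\Big].
\]
Then $\Delta_kg(W)=\nabla g(W)\cdot\Delta_kW+\cO(s_k\omega(s_k))$ and $|\Delta_k\partial_1g(W)|\le\omega(s_k)$. Using \eqref{stop}, \eqref{dual}, \eqref{product} and Lemmas \ref{lem:cut} and \ref{lem:dec}, we obtain
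\begin{align*}
\E[ZMg(W)]&=\E\Big[Z\sum_kw_k\iota_ku_k\Delta_kg(W)\Big]+\cO(\delta)\\
&=\E\Big[Z\partial_1g(W)\sum_kw_k\iota_ku_k\E_ka_k\Big]+\cO(\delta+\mathcal R)\\
&=\sigma^2\E[Z\partial_1g(W)]+\E[I(\iota r)Z\partial_1g(W)]+\cO(\delta+\mathcal R).
\end{align*}
By \eqref{dual} and \eqref{product}, the second term in the last line is $\cO(\mathcal R+[V''\Delta Z]_1)$. In view of Lemma \ref{lem:cut}, it remains to show that $\mathcal R\lesssim\delta$.

\medskip\noindent\emph{Step 3: the remainder.}
For $t\in\T$ put $H_t=1+K_t(F-z)+K_{t+\kappa(M)}(F-z)$. Then $tH_t\lesssim1$, and \eqref{kernel} gives
\begin{equation}\label{H}
\E'[ZH_t]\lesssim1+Y,\qquad\|tZH_t\|_2\lesssim\sqrt t .
\end{equation}
In particular, \eqref{modulus} shows that $\E'[Z\omega(a)]\lesssim a(1+Y)$ for every $a\in[0,1]$.

Let $\nu_k$ be the conditional law of $\check a_k$ given $X_1,\ldots,X_{k-1}$. As $\omega$ is non-decreasing, $a^2\omega(s)\le a^2\omega(a)+as\,\omega(s)$ for all $a,s\ge0$. Integrating against $\nu_k$, we get
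\[
\big(|u_k|s_k+V_k''\big)\omega(s_k)\le\int a^2\omega(a)\,\nu_k(da)+c_ks_k\omega(s_k).
\]
By conditioning on $\mathcal F$, the integral contributes $\cO(\E[(1+Y)\Lambda])=\cO(\delta)$ to $\mathcal R$.

For the last term, let $\chi_\e(s)=\min\{s,s^2/\e\}$ and $\chi_t(s)=(2s-t/2)_+$ for $t\in\T\setminus\{\e\}$. These functions are $2$-Lipschitz on $[0,\infty)$, and $\sum_tt\chi_t(s)\lesssim s^2$. Also, $t\chi_t(s)\ge s^2$ if $t/2<\max\{s,\e\}\le t$. By \eqref{modulus} for $s\le1$, and the boundedness of $\nabla g$ for $s>1$,
\[
s\,\omega(s)\lesssim s^2+\sum_{t\in\T}tH_t\chi_t(s).
\]
We replace $\chi_t(s_k)$ by $\E_k\chi_t(s_k)$ by means of Lemma \ref{lem:dec}, and then condition on $\mathcal F$. With \eqref{H} and \eqref{Lambda}, this gives
\begin{align*}
\E\Big[Z\sum_kw_k\iota_kc_ks_k\omega(s_k)\Big]
&\lesssim[cV]_1+\sum_{t\in\T}\E\Big[ZH_t\sum_kw_k\iota_kc_k\,t\,\E_k\chi_t(s_k)\Big]+\delta\sum_{t\in\T}\sqrt t\\
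&\lesssim\delta+\E[(1+Y)\Lambda]\lesssim\delta .
\end{align*}
Thus $\mathcal R\lesssim\delta$, and \eqref{swap} follows.
\end{proof}

\section{A two-term second-order Gaussian Poincar\'e inequality}\label{sec:main}

The quantity $[U]_2$ involves conditional expectations and depends on the order of the variables. We now replace it by moments of gradients and allow infinitely many variables.

\begin{theorem}\label{thm:main}
Let $F\in L^2(\Omega,\sigma\{\mathbf X\},\PP)$ have mean zero and variance one, and define
\begin{gather*}
B_1:=\sum_{j,k,\ell}\sqrt{\E\big[(D_jF)^2(D_kF)^2\big]}\sqrt{\E\big[(D_\ell D_jF)^2(D_\ell D_kF)^2\big]},\\
B_0:=\sum_k\E\Big[(D_kF)^2\min\Big\{1,\frac{|D_kF|}{\sqrt{p_kq_k}}\Big\}\Big],\qquad
B_3:=\sum_k\frac{\E[(D_kF)^4]}{p_kq_k}.
\end{gather*}
Then, with an absolute constant $C$,
\[
d_K(F,N)+d_W(F,N)\le C\Big(\sqrt{B_1}+\min\big\{B_0,\sqrt{B_3}\big\}\Big).
\]
\end{theorem}

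\begin{remark}
(i) The five-term bound in \cite[Theorem 4.1]{ERTZ} requires domain conditions on $F$. Besides $\sqrt{B_1}$ and $\sqrt{B_3}$, it contains the square roots of
\[
B_2=\sum_{j,k,\ell}\frac{\E[(D_\ell D_jF)^2(D_\ell D_kF)^2]}{w_\ell},\quad
B_4=\sum_{k,\ell}\frac{\|D_kF\|_4^2\|D_\ell D_kF\|_4^2}{w_k},\quad
B_5=\sum_{k,\ell}\frac{\|D_\ell D_kF\|_4^4}{w_kw_\ell}.
\]
A variant stated there avoids $B_4$ and $B_5$ but multiplies $B_3$ by $\sum_kw_k$. That product is at least $1$, by the Poincar\'e and Cauchy--Schwarz inequalities. On the other hand, the constants in \cite{ERTZ} are small and explicit, whereas we have not computed $C$.

(ii) The Wasserstein bound of \cite[Remark 3.2]{Zh} has order $\sqrt{B_1}+\sqrt{B_2}+A_3$, where $A_3=\sum_kw_k^{-1/2}\E|D_kF|^3\ge B_0$. By Theorem \ref{thm:main} it holds without $B_2$, and in Kolmogorov distance as well. For linear $F$ we have $B_1=0$, and we recover the Berry--Esseen theorem with truncated moments \cite{Fe} for two-point summands.

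(iii) Neither term can be omitted or raised to a higher power. Let $p_k=\frac12$ and $S=n^{-1/2}\sum_{k\le n}X_k$. For $F=S$ we have $B_1=0$ and $d_K(F,N)\asymp B_0\asymp\sqrt{B_3}\asymp n^{-1/2}$. If $F$ is the standardization of $S+\tau(S^2-1)$ with $\tau>0$ small, then as $n\to\infty$ we have $B_0,B_3\to0$ and $B_1\lesssim\tau^2$, while $\PP(F\le0)\to\frac12+\tau/\sqrt{2\pi}+o(\tau)$.

(iv) The removed terms can diverge while our bound tends to zero. Let $F=n^{-1/2}\sum_{i\le n^5}\xi_iG_i$. Here $\xi_i$ is Bernoulli with parameter $n^{-4}$, and $n^{3/2}G_i$ is a sum of $n^3$ products of $n$ symmetric signs, all variables being distinct and independent. For two different signs $j,j'$ in the same product of $G_i$,
\[
\|D_iF\|_4\asymp n^{-5/2},\qquad\|D_jF\|_4=\|D_{j'}D_jF\|_4=n^{-3},\qquad|D_iD_jF|\asymp n^{-4},
\]
and all other second gradients vanish. Hence $B_1+B_3\lesssim1/n$, but $B_2\gtrsim n$.
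\end{remark}

The proof uses a random ordering of the variables, a device which also underlies Chatterjee's covariance formula \cite{Ch08}.

\begin{lemma}\label{lem:order}
For every $n$, the variables $X_1,\ldots,X_n$ can be ordered so that the sequence $U$ associated with $F_n=\E[F\mid X_1,\ldots,X_n]$ satisfies $[U]_2^2\le(1+\pi^2)B_1$.
\end{lemma}

\begin{proof}
Here $a_k$, $b_{k\ell}$ and $B_1$ refer to $F$. We have $B_1=\sum_\ell w_\ell\beta_\ell$, where $\beta_\ell=\sum_{j,k}w_jw_k\|a_ja_k\|_2\|b_{j\ell}b_{k\ell}\|_2$. Order the variables according to independent uniform labels $\tau_1,\ldots,\tau_n\in[0,1]$, independent of $\mathbf X$. It suffices to show that $\E[U_\ell^2]\le(1+\pi^2)\beta_\ell$ for each $\ell$, where the expectation includes the labels.

Let $\mathbf X^s$ agree with $\mathbf X$ on $\{i\le n:\tau_i<s\}$ and with an independent copy of $\mathbf X$ elsewhere. For $k\le n$ put $g_k(s)=w_k|a_k(\mathbf X^s)|\,|b_{k\ell}(\mathbf X)|$. By Jensen's inequality,
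\[
U_\ell\le\E\Big[\sum_kg_k(\tau_k)\Bigm|X_1,\ldots,X_n,\tau_1,\ldots,\tau_n\Big].
\]
For fixed $s$, the sequence $\mathbf X^s$ has the law of $\mathbf X$. So $G(s)=\sum_kg_k(s)$ satisfies $\E[G(s)^2]\le\beta_\ell$ by the Cauchy--Schwarz inequality. Since $g_k(s)$ does not depend on $\tau_k$, it follows that $\sum_k\E[g_k(\tau_k)^2]\le\beta_\ell$.

Let $j\ne k$ and $t<s$. The product $g_j(s)g_k(t)$ depends on $(\tau_j,\tau_k)$ only through the events $\{\tau_k<s\}$ and $\{\tau_j<t\}$. Hence
\begin{align*}
\E[g_j(s)g_k(t)\mid\tau_j=s,\tau_k=t]&=\E[g_j(s)g_k(t)\mid\tau_k<s,\tau_j\ge t]\\
&\le\frac{\E[g_j(s)g_k(t)]}{s(1-t)}\le\frac{\E[g_j(s)g_k(t)]}{\sqrt{s(1-s)t(1-t)}}.
\end{align*}
By symmetry the last bound also holds for $t>s$. Therefore
\[
\sum_{j\ne k}\E[g_j(\tau_j)g_k(\tau_k)]\le\int_0^1\!\!\int_0^1\frac{\E[G(s)G(t)]}{\sqrt{s(1-s)t(1-t)}}\,ds\,dt\le\pi^2\beta_\ell .\qedhere
\]
\end{proof}

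\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\delta=16(\sqrt{B_1}+\min\{B_0,\sqrt{B_3}\})$ is finite. Note that $B_3=\sum_kw_k\E[a_k^4]$ and $B_0=\sum_kw_k\E[a_k^2\min\{1,|a_k|\}]$. The function $x^2\min\{1,|x|\}$ is within a factor $2$ of the convex function $|x|^3/(1+|x|)$. By Jensen's inequality, passing from $F$ to $F_n$ therefore does not increase $B_3$ and at most doubles $B_0$.

For large $n$ we have $\|F_n\|_2\ge\frac12$. In the order given by Lemma \ref{lem:order}, the functional $F_n/\|F_n\|_2$ then satisfies \eqref{hyp}. Apply Theorem \ref{thm:abstract} and let $n\to\infty$, using that $F_n\to F$ in $L^2$.
\end{proof}

For the applications we record that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{B1L4}
B_1\le\sum_\ell w_\ell\Big(\sum_kw_k\|\Delta_kF\|_4\,\|\Delta_\ell\Delta_kF\|_4\Big)^2 .
\end{equation}

\section{Proofs I: Poisson functionals}\label{sec:poisson}

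\begin{proof}[Proof of Theorem \ref{thm:poisson}]
We replace $\mathbb X$ by $\mathbb X\times[0,1]$, with $F$ ignoring the uniform second coordinate. Then every set of finite measure can be split into pieces of arbitrarily small measure. Let $\alpha(x)=\|\sD_xF\|_4$. Take at most countably many disjoint cells $C_k$ with
\[
0<\lambda_k:=\lambda(C_k)\le\tfrac12,\qquad\sup_{C_k}\alpha\le2\inf_{C_k}\alpha .
\]
Let $\eta_k=\eta(C_k)$, and put $X_k=1$ if $\eta_k\ge1$ and $X_k=-1$ otherwise. Then $w_k\le\lambda_k$. Define $\widetilde F=\E[F\mid\mathbf X]$.

The cells can be chosen so that $\|F-\widetilde F\|_2$ is arbitrarily small. Indeed, bounded functions of the counts in finitely many disjoint sets of finite measure are dense in $L^2$. Split these sets according to $\{\alpha=0\}$, $\{\alpha=\infty\}$ and $\{2^i\le\alpha<2^{i+1}\}$, $i\in\mathbb Z$. Then split further until $\sum_k\lambda_k^2$ is small, discarding null sets. Outside an event of probability at most $\sum_k\lambda_k^2$, no cell contains two points, and the counts coincide with functions of $\mathbf X$.

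We next compute the gradients of $\widetilde F$. For an integrable Poisson functional $G$, let $g_j$ be its conditional expectation given $\eta_k=j$ and the process outside $C_k$. Summation by parts gives
\[
\frac1{p_k}\sum_{j\ge1}\PP(\eta_k=j)\,g_j-g_0=\sum_{j\ge0}\PP(\eta_k=j)\,\varrho_k(j)\,(g_{j+1}-g_j),\qquad
\varrho_k(j)=\frac{\PP(\eta_k>j)}{p_k\PP(\eta_k=j)} .
\]
Here $\varrho_k(j)\le e^{\lambda_k}\le2$ and $\PP(\eta_k>j)\le2\PP(\eta_k=j+1)$, so the series converge absolutely. Given $\eta_k$, the points in $C_k$ are independent with law $\lambda_k^{-1}\lambda|_{C_k}$. Hence
\[
\Delta_k\E[G\mid\mathbf X]=\E\Big[\frac{\varrho_k(\eta_k)}{\lambda_k}\int_{C_k}\sD_xG\,\lambda(dx)\Bigm|X_i,\ i\ne k\Big],
\]
and the variable inside the expectation is integrable. Applying this identity once, and then twice with $\ell\ne k$, gives
\[
\|\Delta_k\widetilde F\|_4\le4\inf_{C_k}\alpha,\qquad
\|\Delta_\ell\Delta_k\widetilde F\|_4\le\frac4{\lambda_k\lambda_\ell}\int_{C_\ell}\int_{C_k}\|\sD_y\sD_xF\|_4\,\lambda(dx)\lambda(dy).
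\]
By \eqref{B1L4} and Jensen's inequality, $B_1(\widetilde F)\lesssim\gamma_1^2$. The same identity and the convexity used in the proof of Theorem \ref{thm:main} give $B_3(\widetilde F)\lesssim\gamma_4^2$ and $B_0(\widetilde F)\lesssim\gamma_L$. Now apply Theorem \ref{thm:main} to $\widetilde F/\|\widetilde F\|_2$ and let $\widetilde F\to F$ in $L^2$.
\end{proof}

\section{Proofs II: Vertices of fixed degree in the Erd\H{o}s--R\'enyi random graph}\label{sec:degrees}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
In the range considered, $v:=\var S_d\asymp n(np)^d$, see \cite[Section 7]{ERTZ}. Index the Rademacher variables by the edges of the complete graph. We have $|\Delta_kS_d|\le2$, and $\Delta_kS_d=0$ unless an endpoint of $k$ meets at least $d-1$ other present edges. Likewise $|\Delta_\ell\Delta_kS_d|\le2$, and this difference vanishes unless $k\ne\ell$ share a vertex meeting at least $d-2$ further present edges. Thus
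\[
\|\Delta_kS_d\|_4^4\lesssim(np)^{d-1},\qquad\|\Delta_\ell\Delta_kS_d\|_4^4\lesssim(np)^{d-2}\1_{\{k,\ell\text{ adjacent}\}} .
\]
For $d=1$ the second bound holds because $np=\cO(1)$. Every edge is adjacent to fewer than $2n$ others, so \eqref{B1L4} and the definition of $B_3$ give
\[
B_1\lesssim v^{-2}\,n^2p\,(np)^2(np)^{d-3/2}\lesssim v^{-1},\qquad B_3\lesssim v^{-2}\,n^2p\,(np)^{d-1}\lesssim v^{-1}.
\]
Theorem \ref{thm:main} yields $d_K(F_d,N)\lesssim v^{-1/2}$. Conversely, $S_d$ is integer-valued, so the distribution function of $F_d$ is constant on an interval of length $v^{-1/2}$ containing $0$. On that interval $\Phi$ increases by an amount of order $v^{-1/2}$, which proves the lower bound.
\end{proof}

\end{document}
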